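\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\title{Sharp Bounds for Boolean Functions with\\ Small Approximate Spectral Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheung, Hatami, Zhao, and Zilberstein proved that if $A\subseteq\F_2^n$ has approximate spectral norm at most $M$, and both $A$ and its complement are $k$-affine connected, then $A$ lies in the ring of sets generated by a bounded number of cosets. Their bound is a tower of height $O(Mk)$.

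We reduce the bound to $2^{O(M^3(k+\log M))}$, extend the theorem to all locally compact Abelian groups, and show that the exponential dependence on $k$ is optimal. We also show that without connectivity there need not be even one large monochromatic coset: there are Boolean functions on $\F_2^n$ of approximate spectral norm $O(1)$ that are non-constant on every coset of codimension at most $cn^{1/13}$. This disproves a conjecture of Hambardzumyan, Hatami, and Hatami.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact Abelian group with dual $\widehat G$. If a function $g$ on $G$ has the form
\[ g(x)=\int_{\widehat G}\chi(x)\,d\sigma(\chi) \]
for a bounded regular Borel measure $\sigma$, then its \emph{spectral norm}, or \emph{algebra norm}, is the total variation $\|g\|_A:=\|\sigma\|$. Otherwise $\|g\|_A:=\infty$. On a finite group such as $\F_2^n$, this is $\sum_\chi|\widehat g(\chi)|$.

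By a \emph{coset} we always mean a coset of an open subgroup. Its indicator function has norm $1$. The \emph{coset complexity} of $A\subseteq G$ is the least $\ell$ such that $A$ can be built from $\ell$ cosets by unions, intersections and complements. Cohen's idempotent theorem~\cite{Cohen} says that $\|\1_A\|_A$ is finite exactly when the coset complexity of $A$ is finite. Green and Sanders~\cite{GS1,GS2} bounded the second quantity by a function of the first.

\paragraph{Approximate algebra norm}
For $\epsilon\in[0,\frac12)$, put
\[ \|\1_A\|_{A,\epsilon}:=\inf\{\|g\|_A \ :\ g:G\to\R,\ \|\1_A-g\|_\infty\le\epsilon\}. \]
Cohen's theorem fails for this parameter. For fixed $\epsilon>0$, the Hamming ball of radius $1$ in $\F_2^k$ has bounded approximate norm, while its spectral norm is of order $\sqrt k$. Cheung, Hatami, Zhao, and Zilberstein~\cite{CHZZ} introduced a condition on subsets of $\F_2^n$ that excludes affine copies of this ball. The following version makes sense in every Abelian group.

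\begin{definition}[Affine connectivity]\label{def:conn}
Let $k\ge2$. A set $A\subseteq G$ is \emph{$k$-affine connected} if for all $b_0,\dots,b_k\in A$, not necessarily distinct, there are disjoint $S,T\subseteq\{0,\dots,k\}$ with $|S|=|T|+1\ge2$ such that
\[ \sum_{i\in S}b_i-\sum_{i\in T}b_i\in A. \]
\end{definition}

\begin{remark}\label{rem:conn}
In $\F_2^n$, the condition asks that the sum of some odd number, at least three, of the $b_i$ lie in $A$. This is automatic when the $b_i$ are affinely dependent. When they are independent, these sums are the remaining points of their affine span. So the condition fails exactly when some $k$-dimensional coset meets $A$ in an affinely independent set of size $k+1$. This is the definition used in~\cite{CHZZ}.
\end{remark}

\begin{theorem}[\cite{CHZZ}]\label{thm:old}
Suppose that $A\subseteq\F_2^n$ satisfies $\|\1_A\|_{A,\epsilon}\le M$, and that $A$ and $A^c$ are $k$-affine connected. Then the coset complexity of $A$ is bounded by a tower of twos of height $O\big(\frac{Mk}{1-2\epsilon}\big)$.
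\end{theorem}

That paper asks whether the tower is necessary, whether the theorem extends to other groups, and what survives without connectivity.

\paragraph{Our contribution}
Our main theorem removes the tower and applies to all locally compact Abelian groups.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k\ge2$, $M\ge1$, $\epsilon\in[0,\frac12)$, and $\gamma:=\frac{2M+2}{1-2\epsilon}$. Let $G$ be a locally compact Abelian group, and let $A\subseteq G$ satisfy $\|\1_A\|_{A,\epsilon}\le M$.
\begin{enumerate}
\item If $A$ or $A^c$ is not $k$-affine connected, then $\|\1_A\|_A\ge\frac{\sqrt k}{4}-1$.
\item If both are $k$-affine connected, then there are cosets $C_1,\dots,C_L$ such that
\[ \1_A=\sum_{i=1}^L\pm\1_{C_i}\qquad\text{and}\qquad L\le 2^{O(\gamma^3(k+\log\gamma))}. \]
In particular, the coset complexity of $A$ and the norm $\|\1_A\|_A$ are both at most $L$.
\end{enumerate}
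\end{theorem}

The dependence on $k$ is best possible for both quantities, already in $\F_2^n$.

\begin{theorem}\label{thm:lower}
There is $c>0$ such that for every $\epsilon\in(0,\frac12)$, the following holds with $M=\epsilon^{-O(1)}$. For every sufficiently large $k$, there are $n$ and $A\subseteq\F_2^n$ such that $\|\1_A\|_{A,\epsilon}\le M$, both $A$ and $A^c$ are $k$-affine connected, and the coset complexity of $A$ and the norm $\|\1_A\|_A$ are both at least $2^{ck}$.
\end{theorem}

Thus, for fixed $\epsilon>0$ and fixed sufficiently large $M$, the optimal bound in Theorem~\ref{thm:old} is $2^{\Theta(k)}$.

\begin{remark}
In general groups, an exponential dependence on $M$ is also unavoidable. The interval $\{1,\dots,N\}\subseteq\Z$ has spectral norm $O(\log N)$. The interval and its complement are $4$-affine connected, since $b\le b'\le b''$ implies $b\le b+b''-b'\le b''$. Its coset complexity is $N$, because infinite cosets are periodic, and so each of its points has to be one of the generators.
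\end{remark}

Without connectivity, Hambardzumyan, Hatami, and Hatami~\cite{HHH} conjectured that some structure remains: if $\|\1_A\|_{A,\epsilon}\le M$, then $A$ or $A^c$ should contain a coset of codimension $O_{M,\epsilon}(1)$. This is Conjecture~1 of~\cite{CHZZ}. We disprove it.

\begin{theorem}\label{thm:counter}
There is $c>0$ such that for every $\epsilon\in(0,\frac12)$, the following holds with $M=\epsilon^{-O(1)}$. For infinitely many $n$, there is $A\subseteq\F_2^n$ with $\|\1_A\|_{A,\epsilon}\le M$ such that every coset of codimension at most $cn^{1/13}$ meets both $A$ and $A^c$.
\end{theorem}

The sets in Theorems~\ref{thm:lower} and~\ref{thm:counter} have the stronger property of being computed by randomized parity decision trees of constant depth.

\subsection{Historical remarks and the general picture}

For the exact norm, Sanders obtained representations with $\exp(M^{3+o(1)})$ cosets in $\F_2^n$~\cite{San19}, and with $\exp(M^{4+o(1)})$ cosets in finite Abelian groups~\cite{San20}. Beke, Goh, Hatami, Jaffe, and Naylor~\cite{BGHJN} recently characterized idempotent Schur multipliers. Their paper also presents Carenini's deduction of the bound $\exp(O(M^4))$ for all finite groups. These results tolerate only errors that are exponentially small in $M$, and the Hamming ball shows that such a restriction is needed (see~\cite{Mela,CHZZ}). So they do not apply to fixed $\epsilon$ and large $M$, which is the range studied here. For $\epsilon=0$, the two parts of Theorem~\ref{thm:main} combine to give the weaker bound $\exp(O(M^5))$.

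As for lower bounds, G\"o\"os, Harms, and Riazanov~\cite{GHR} showed that the set of matrices of rank at most one has bounded approximate norm and spectral norm $2^{\Omega(\sqrt n)}$. Every subset of $\F_2^n$ is $(n+1)$-affine connected, so this gives $2^{\Omega(\sqrt k)}$ for the norm in Theorem~\ref{thm:lower}. It says little about coset complexity, which is at most $n$ in $\F_2^n$. Goh and Hatami~\cite{GH26} used number fields to obtain an optimal separation of this kind for general communication matrices. Our Lemma~\ref{lem:sidon} is a function field analogue of their construction.

The closest result to Theorem~\ref{thm:counter} is due to Wang and Wu~\cite{WW}. Following Gavinsky~\cite{Gav}, they combine cheat sheets~\cite{ABK} with fully linear PCPs~\cite{BBCGI}. They obtain a total function with randomized communication cost $O(\log n\log\log n)$ whose monochromatic rectangles have density $2^{-n^{\Omega(1)}}$. Since this cost is unbounded, their result leaves the conjecture of~\cite{HHH} open. We share with these works the idea of making a promise problem total by including a linearly checkable certificate in the input.

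\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and logarithms are in base $2$. Implied constants are absolute unless they carry a subscript. The annihilator of a subgroup $W$ is $W^\perp$. All probability measures on $G$ are finitely supported. For such a measure $\mu$, we write $\widetilde\mu$ for the law of $-x$ when $x\sim\mu$, and $\widehat\mu(\chi):=\Ex_{x\sim\mu}\chi(x)$. Over $\F_2$, the standard basis vectors are $\e_i$, and $u\otimes v$ is the matrix $uv^t$.

\subsection{Proof overview}

\paragraph{Overview of Theorem~\ref{thm:main}}
The proof in~\cite{CHZZ} is a double induction, each step of which costs an exponential. We use connectivity only once. Call $\mu$ \emph{good} if every translate of $A$ has $\mu$-measure near $0$ or near $1$. Any measure becomes good after conditioning on an event that is not too unlikely. For good $\mu$, consider how the measures $\mu*(\mu*\widetilde\mu)^{*j}$ classify the translates of $A$. The bound on the norm makes this classification stabilize as $j$ grows. The last change before it stabilizes would violate connectivity, so it never changes. It follows that $\mu$ is concentrated on a coset of the group of periods of the classification.

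The cosets obtained in this way belong to a family that is closed under intersections and has no chain longer than $2\gamma$. This lets us cover one of the two colour classes inside any such coset by few smaller ones, and then recurse to depth $2\gamma$.

Good measures come from stable regularity~\cite{MS}, and they are used in a similar way in~\cite{GH25,BGHJN}. The plan of showing that each of them is attached to a coset is modelled on the Hrushovski--Pillay theory of weakly normal groups~\cite{HP}.

\paragraph{Overview of Theorems~\ref{thm:lower} and~\ref{thm:counter}}
For Theorem~\ref{thm:lower}, we start with an exponentially large Sidon set $P$ that can be recognized with $O(1)$ parity queries. Above each point of $P$ we delete one coset. The deleted cosets force high coset complexity, while the dimension of the space containing $P$ controls connectivity.

For Theorem~\ref{thm:counter}, a member of $A$ is a list of blocks, most of which are equal. Their common value encodes a certificate that describes the exceptional blocks. A random block is then enough to verify membership, while the exceptional blocks leave enough freedom to satisfy any small system of linear equations.

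\section{Basic facts}

We begin with Theorem~\ref{thm:main}~(i), which is a standard Riesz product estimate.

\begin{lemma}\label{lem:riesz}
If $B\subseteq G$ is not $k$-affine connected, then $\|\1_B\|_A\ge\sqrt k/4$.
\end{lemma}
\begin{proof}
Let $b_0,\dots,b_k\in B$ violate Definition~\ref{def:conn}. We may assume that $\1_B(x)=\int\chi(x)\,d\sigma(\chi)$ for some $\sigma$. Put $t=1/(2\sqrt{k+1})$. For complex numbers $z_0,\dots,z_k$ of modulus $1$, let
\[ Q(z)=\prod_{j=0}^k\big(1+\mathrm it(z_j+\overline{z_j})\big),\qquad\text{so that}\qquad |Q(z)|\le(1+4t^2)^{(k+1)/2}\le\sqrt e. \]
Averaging $\overline\omega\,Q(\omega z)$ over $\omega$ in the unit circle gives
\[ P(z)=\sum_{\substack{S\cap T=\emptyset\\ |S|=|T|+1}}(\mathrm it)^{|S|+|T|}\prod_{j\in S}z_j\prod_{j\in T}\overline{z_j}, \]
and so $|P|\le\sqrt e$. When we integrate $P(\chi(b_0),\dots,\chi(b_k))$ against $\sigma$, only the terms with $T=\emptyset$ survive, and the result is $\mathrm it(k+1)$. Hence $\|\sigma\|\ge t(k+1)/\sqrt e\ge\sqrt k/4$.
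\end{proof}

We will need the $\epsilon$-net theorem of Haussler and Welzl~\cite{HW}, in the form given in~\cite[Theorem~10.2.4]{Mat}.

\begin{theorem}\label{thm:net}
Let $h\ge2$ and $0<\theta\le\frac12$. For every set system of VC dimension at most $h$ on a finite probability space, there is a set of $O(\frac h\theta\log\frac1\theta)$ points that meets every member of measure at least $\theta$.
\end{theorem}

Our examples are built from the following notion. A subset of $\F_2^n$ is \emph{testable} if a randomized algorithm decides membership in it, with error at most $1/3$ on every input, by querying $O(1)$ linear functionals of the input. The constant is absolute throughout. By repetition, Boolean combinations of $O(1)$ testable sets are testable. Part~(ii) of the next lemma is the tensor test of~\cite{ALMSS}.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item If $A$ is testable and $0<\epsilon<\frac12$, then $\|\1_A\|_{A,\epsilon}\le\epsilon^{-O(1)}$.
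\item If the vectors $u,v$ and the matrix $X$ are affine functions of the input, then the condition $X=u\otimes v$ is testable. In particular, so is any system of affine equations.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), reduce the error to $\epsilon$ using $q=O(\log\epsilon^{-1})$ queries. For each fixing of the randomness, the accepted inputs form a disjoint union of at most $2^q$ cosets. So the acceptance probability has spectral norm at most $2^q$.

For (ii), check that $\alpha^tX\beta=(\alpha^tu)(v^t\beta)$ for uniformly random $\alpha,\beta$. This takes three queries. If $X\ne u\otimes v$, then the check fails with probability at least $1/4$. Repeat it four times.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Part~(i) follows from Lemma~\ref{lem:riesz} and $\|\1_{A^c}\|_A\le\|\1_A\|_A+1$. From now on, assume that $A$ and $A^c$ are $k$-affine connected.

Choose a real $g$ with $\|\1_A-g\|_\infty\le\epsilon$ and $\|g\|_A\le M+\frac12$. Put $f=2\cdot\1_A-1$ and $\varphi=(2g-1)/(1-2\epsilon)$. Write $\varphi(x)=\int\chi(x)\,d\sigma(\chi)$, and let $\nu=|\sigma|$. Then
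\begin{equation}\label{eq:margin}
f(x)\varphi(x)\ge1\quad\text{for all }x\in G,\qquad\qquad \|\varphi\|_\infty\le\nu(\widehat G)\le\gamma.
\end{equation}
This is all that we will use about the approximation. Let $u_x\in L^2(\nu)$ be the function $\chi\mapsto\chi(x)$. Fix the parameters
\[ J=\lceil4\gamma^2\rceil+k,\qquad \eta=\frac{3^{-k-2}}{\gamma},\qquad \delta=\frac{\eta}{4J+2},\qquad h=\lfloor2\gamma\rfloor. \]
Note that $\log\delta^{-1}=O(k+\log\gamma)$.

\subsection{Part I: Finding a heavy coset}

\begin{definition}
Let $0<\tau<\frac12$. A probability measure $\mu$ on $G$ is \emph{$\tau$-good} if for every $z\in G$ and $x\sim\mu$, each of the random variables $f(z+x)$ and $f(z-x)$ takes some value with probability at least $1-\tau$. In this case, $F_\mu(z)\in\{-1,1\}$ denotes the likely value of $f(z+x)$.
\end{definition}

The next lemma is the mistake bound for the perceptron~\cite{Nov}; compare~\cite{GH25,BGHJN}.

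\begin{lemma}\label{lem:good}
For every probability measure $\mu$, there is a set $S$ with $\mu(S)\ge\delta^{2\gamma^2}$ such that $\mu$ conditioned on $S$ is $\delta$-good.
\end{lemma}
\begin{proof}
Let $v_z\in L^2(\nu)$ be the complex conjugate of $u_z\,\frac{d\sigma}{d\nu}$. In $L^2(\nu)\oplus L^2(\nu)$, put $U_x=(u_x,u_{-x})$, $v_{z,+}=(v_z,0)$ and $v_{z,-}=(0,v_z)$. Then
\[ \varphi(z\pm x)=\langle U_x,v_{z,\pm}\rangle,\qquad \|U_x\|^2\le2\gamma,\qquad\|v_{z,\pm}\|^2\le\gamma. \]
Start with $S=\operatorname{supp}\mu$ and $w=0$. If $\mu$ conditioned on $S$ is not $\delta$-good, then for some $z$ and some sign $\pm$, both values of $f(z\pm x)$ have conditional probability greater than $\delta$. Choose $s\in\{-1,1\}$ with $s\operatorname{Re}\langle w,v_{z,\pm}\rangle\le0$. Replace $S$ by $\{x\in S: f(z\pm x)=s\}$, and replace $w$ by $w+sv_{z,\pm}$.

After $t$ steps we have $\mu(S)\ge\delta^t$ and $\|w\|^2\le t\gamma$. By~\eqref{eq:margin}, we also have $\langle U_x,w\rangle\ge t$ for every $x\in S$. Hence $t\le\sqrt{2\gamma}\sqrt{t\gamma}$, and the process stops after at most $2\gamma^2$ steps.
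\end{proof}

For a $\delta$-good measure $\mu$, define
\[ \lambda=\mu*\widetilde\mu,\qquad\mu_j=\mu*\lambda^{*j},\qquad \varphi_j(z)=\Ex_{x\sim\mu_j}\varphi(z+x)=\int\chi(z)\,\widehat\mu(\chi)\,|\widehat\mu(\chi)|^{2j}\,d\sigma(\chi). \]
We will use the inequality $t^j(1-t)\le\frac1{j+1}$, valid for $t\in[0,1]$. The following lemma is the only place where connectivity enters.

\begin{lemma}[Main lemma]\label{lem:main}
Let $\mu$ be $\delta$-good. For $0\le j\le J$, the measure $\mu_j$ is $\eta$-good and $F_{\mu_j}=F_\mu$. Moreover, $F_\mu\varphi_j\ge\frac12$ everywhere.
\end{lemma}
\begin{proof}
A sample $x\sim\mu_j$ is a sum of $2j+1$ independent samples from the $\delta$-good measures $\mu$ and $\widetilde\mu$. Resampling one summand changes $f(z\pm x)$ with probability at most $2\delta$. So two independent samples from $\mu_j$ give different values with probability at most $(4j+2)\delta\le\eta$. If the less likely value has probability $p\le\frac12$, this shows that $p\le2p(1-p)\le\eta$. Thus $\mu_j$ is $\eta$-good. Writing $F_j=F_{\mu_j}$, we get from~\eqref{eq:margin} that
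\[ F_j\varphi_j\ge1-\eta-\eta\gamma\ge\tfrac12. \]

Suppose that $F_0,\dots,F_J$ are not all equal. Take the largest $j<J$ with $F_j\ne F_{j+1}$, and a point $z$ at which they differ. Then
\[ 1\le|\varphi_j(z)-\varphi_{j+1}(z)|\le\int|\widehat\mu|^{2j}\big(1-|\widehat\mu|^2\big)\,d\nu\le\frac{\gamma}{j+1}, \]
so $j+k\le J$. With $s=F_j(z)$, the maximality of $j$ gives $F_{j+1}(z)=\dots=F_{j+k}(z)=-s$.

Sample $y\sim\lambda^{*j}$ and $x_0,\dots,x_k\sim\mu$ independently, and let $b_i=z+y+x_i$. If $S,T$ are disjoint and $|S|=|T|+1$, then
\[ \sum_{i\in S}b_i-\sum_{i\in T}b_i=z+y+\sum_{i\in S}x_i-\sum_{i\in T}x_i \]
is distributed as $z$ plus a sample from $\mu_{j+|T|}$. Hence, with probability at least $1-\eta$, the value of $f$ at this point is $s$ if $T=\emptyset$, and $-s$ if $T\ne\emptyset$. There are at most $3^{k+1}<1/\eta$ pairs $(S,T)$, so for some outcome all of these events hold. Then $b_0,\dots,b_k$ show that $f^{-1}(s)$ is not $k$-affine connected, a contradiction.
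\end{proof}

We now introduce the subgroups that will appear in the decomposition.

\begin{definition}
An open subgroup $W\subseteq G$ is \emph{separated} if
\[ \nu\{\chi\in W^\perp:\chi(x)\ne1\}\ge\tfrac12\qquad\text{for every }x\in G\setminus W. \]
A \emph{separated coset} is a coset of a separated subgroup. In particular, $G$ is separated.
\end{definition}

\begin{lemma}\label{lem:chain}
A nonempty intersection of two separated cosets is a separated coset. Every chain $C_0\supsetneq C_1\supsetneq\dots\supsetneq C_t$ of separated cosets has $t\le h$.
\end{lemma}
\begin{proof}
If $x\notin W\cap W'$, say $x\notin W$, then the characters in $W^\perp$ that detect $x$ also lie in $(W\cap W')^\perp$. This proves the first statement. If $W'\subsetneq W$ are separated, then applying the definition to some $x\in W\setminus W'$ gives $\nu(W'^\perp\setminus W^\perp)\ge\frac12$. The second statement follows from $\nu(\widehat G)\le\gamma$.
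\end{proof}

\begin{proposition}\label{prop:coset}
Let $\mu$ be $\delta$-good, and let
\[ W_\mu=\{w\in G: F_\mu(z+w)=F_\mu(z)\text{ for all }z\in G\}. \]
Then $W_\mu$ is a separated subgroup, and one of its cosets has $\mu$-measure at least $\frac12$.
\end{proposition}
\begin{proof}
Write $W=W_\mu$. For all $z$ and $w$,
\[ |\varphi_J(z+w)-\varphi_J(z)|\le\Delta(w):=\int|1-\chi(w)|\,|\widehat\mu(\chi)|^{2J}\,d\nu(\chi). \]
Since $F_\mu\varphi_J\ge\frac12$, every $w$ with $\Delta(w)<1$ lies in $W$. By the regularity of $\nu$, we have $\Delta(w)\to0$ as $w\to0$. So $W$ is open.

Next, $\Ex_{w\sim\lambda}|1-\chi(w)|^2=2(1-|\widehat\mu(\chi)|^2)$. By the Cauchy--Schwarz inequality,
\[ \Ex_{w\sim\lambda}\Delta(w)\le\gamma\max_{t\in[0,1]}\sqrt{2t^{2J}(1-t)}\le\frac{\gamma}{\sqrt J}\le\frac12. \]
Hence $\lambda(W)\ge\frac12$. Since $\lambda(W)=\sum_C\mu(C)^2$, where $C$ runs over the cosets of $W$, some coset has $\mu(C)\ge\frac12$.

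It remains to show that $W$ is separated. We use the usual mean ergodic argument. Let $\xi$ be the unique element of least norm in the closed convex hull of $\{u_w:w\in W\}$ in $L^2(\nu)$. It equals $1$ almost everywhere on $W^\perp$. By uniqueness, $u_w\xi=\xi$ for all $w\in W$, so $\xi$ vanishes almost everywhere on each open set $\{\chi:\chi(w)\ne1\}$. These sets cover the complement of $W^\perp$, so $\xi=\1_{W^\perp}$ by regularity. Consequently,
\[ \psi(z):=\int_{W^\perp}\chi(z)\,\widehat\mu(\chi)\,|\widehat\mu(\chi)|^{2J}\,d\sigma(\chi) \]
lies in the closed convex hull of the numbers $\varphi_J(z+w)$, $w\in W$. As $F_\mu$ is $W$-periodic, it follows that $\psi$ is real and $F_\mu\psi\ge\frac12$. Given $x\notin W$, choose $z$ with $F_\mu(z+x)\ne F_\mu(z)$. Then
\[ 1\le|\psi(z+x)-\psi(z)|\le2\,\nu\{\chi\in W^\perp:\chi(x)\ne1\}. \qedhere \]
\end{proof}

\subsection{Part II: Covering and induction}

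\begin{proposition}\label{prop:cover}
There is an integer $N\le2^{O(\gamma^2(k+\log\gamma))}$ with the following property. In every separated coset $C$, there are at most $N$ separated cosets, each properly contained in $C$, such that $f$ is constant on the rest of $C$.
\end{proposition}
\begin{proof}
Write $C=V+a$. Call a $\delta$-good measure $\mu$ \emph{generic} if it is supported on $C$ and $V\subseteq W_\mu$. Let $\mu,\mu'$ be generic, and sample $x\sim\mu$ and $x'\sim\mu'$ independently. Since $x'-a\in W_\mu$, we have $f(x+x'-a)=F_\mu(0)$ with probability at least $1-\delta$. The same holds for $F_{\mu'}(0)$, so $F_\mu(0)=F_{\mu'}(0)$. Let $s$ be this common value, or let $s=1$ if there is no generic measure. We will cover
\[ D=\{x\in C:f(x)=-s\} \]
by members of the family $\cC$ of separated cosets properly contained in $C$.

\paragraph{A fractional cover}
Let $\mu$ be any probability measure on $D$, and let $\mu'$ be the $\delta$-good conditional measure given by Lemma~\ref{lem:good}. Since $F_{\mu'}(0)=-s$, it is not generic, and so $V\not\subseteq W_{\mu'}$. Intersect $C$ with the coset from Proposition~\ref{prop:coset}. This gives $E\in\cC$ with
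\[ \mu(E)\ge\theta:=\tfrac12\delta^{2\gamma^2}. \]

\paragraph{Finite subsets of $D$}
Let $D'\subseteq D$ be finite and nonempty. The members of $\cC$ have finitely many traces on $D'$. By the minimax theorem, there is a probability distribution on a finite subfamily $\cC'\subseteq\cC$ under which each of the sets
\[ \cC'_x=\{E\in\cC':x\in E\},\qquad x\in D', \]
has measure at least $\theta$. If these sets shatter $\{E_1,\dots,E_t\}$, then
\[ C\supsetneq E_1\supsetneq E_1\cap E_2\supsetneq\dots\supsetneq E_1\cap\dots\cap E_t\ne\emptyset, \]
so $t\le h$ by Lemma~\ref{lem:chain}. Theorem~\ref{thm:net} now covers $D'$ by at most $N=O(\frac h\theta\log\frac1\theta)$ members of $\cC$. This finishes the proof when $G$ is finite.

\paragraph{Infinite $D$}
By Tychonoff's theorem, $D$ has an $N$-colouring in which every finite monochromatic set lies in a member of $\cC$. By Lemma~\ref{lem:chain}, every nonempty finite set $X$ lies in a smallest separated coset $\langle X\rangle$. In each nonempty colour class, choose a finite $X$ with $\langle X\rangle$ maximal, which is possible by the same lemma. Then $\langle X\cup\{x\}\rangle=\langle X\rangle$ for every $x$ in the class. So $\langle X\rangle\in\cC$ contains the whole class.
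\end{proof}

The \emph{depth} of a separated coset $C$ is the largest $t$ for which there is a chain $C\supsetneq C_1\supsetneq\dots\supsetneq C_t$ of separated cosets. It is at most $h$. A \emph{signed sum of length $L$} is a function $\sum_{i=1}^L\pm\1_{C_i}$, where the $C_i$ are cosets.

\begin{lemma}\label{lem:induction}
Let $0\le d\le h$, and let $C$ be a separated coset of depth at most $d$. Let $E_1,\dots,E_m$ be separated cosets with $m\le(h-d)N$, and let $B\in\{A,A^c,G\}$. Then the indicator of $(B\cap C)\setminus\bigcup_{i\le m}E_i$ is a signed sum of length at most $(hN+1)^d$.
\end{lemma}
\begin{proof}
We use induction on $d$. If some $E_i$ contains $C$, then the set is empty. Otherwise, after intersecting with $C$ and discarding empty sets, we may assume that every $E_i$ is properly contained in $C$. Append the cosets from Proposition~\ref{prop:cover} to obtain a list $E_1,\dots,E_t$ with $t\le m+N$. Then $\1_B$ equals a constant $c\in\{0,1\}$ on $C\setminus\bigcup_{i\le t}E_i$. With $P_i=E_i\setminus\bigcup_{j<i}E_j$, the required indicator is
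\[ c\,\1_C-c\sum_{i\le m}\1_{P_i}+\sum_{m<i\le t}(\1_B-c)\1_{P_i}. \]
If $d=0$, then $t=0$ and we are done. Otherwise $t\le(h-d+1)N\le hN$, and every $E_i$ has depth at most $d-1$. Since $\1_B-c$ is either $\1_B$ or $-\1_{G\setminus B}$, each of the $t$ summands is zero or, up to sign, is covered by the induction hypothesis. The total length is at most $1+hN(hN+1)^{d-1}\le(hN+1)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Apply Lemma~\ref{lem:induction} with $C=G$, $B=A$, $d=h$ and $m=0$. It gives $L\le(hN+1)^h\le2^{O(\gamma^3(k+\log\gamma))}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{Part I: A testable Sidon set}

We use the following case of a theorem of Garcia and Stichtenoth~\cite{GaSt}. For every $s=16^i$ with $i\ge1$, there is a function field in one variable, with full constant field $\F_{256}$, that has genus at most $s$ and at least $15s$ rational places.

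\begin{lemma}\label{lem:sidon}
For every such $s$, there are $n_0\le80s$ and a testable set $P\subseteq\F_2^{n_0}$ in which no four distinct points sum to zero. Its size $N$ is a power of $256$ with $N\ge2^{8s}$, and $\|\1_P\|_A\ge\sqrt{N/3}$.
\end{lemma}
\begin{proof}
Fix a rational place $\infty$. Let $L_j$ be the space of functions that have a pole of order at most $j$ at $\infty$ and no other poles. By the Riemann--Roch theorem, $j+1-s\le\dim_{\F_{256}}L_j\le j+1$. Let
\[ P=\{(a,a^3):a\in L_{2s}\}\subseteq L_{2s}\times L_{6s}\cong\F_2^{n_0}. \]
The bounds on $n_0$ and $N$ follow.

To test a pair $(a,b)$, evaluate $a$ and $b$ at a random rational place other than $\infty$, and check the equation $b=a^3$ there. This takes $16$ queries. A nonzero element of $L_{6s}$ vanishes at no more than $6s$ of these places, and there are at least $14s$ of them. So two repetitions suffice.

In characteristic $2$, we have $a^3+a'^3=(a+a')^3+aa'(a+a')$. For $a\ne a'$, the sum $(a,a^3)+(a',a'^3)$ therefore determines $a+a'$ and $aa'$, and hence $\{a,a'\}$. So no four distinct points of $P$ sum to zero, and $\sum_\chi|\widehat{\1_P}(\chi)|^4\le3N^22^{-3n_0}$. By Parseval's identity and H\"older's inequality,
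\[ N2^{-n_0}=\sum_\chi|\widehat{\1_P}(\chi)|^2\le\|\1_P\|_A^{2/3}\big(3N^22^{-3n_0}\big)^{1/3}, \]
which gives the bound on the norm.
\end{proof}

\subsection{Part II: Forcing high coset complexity}

Given a large $k$, let $s$ be the largest power of $16$ with $160s\le k$, and take $P$ from Lemma~\ref{lem:sidon}. Then $n_0\le k/2$ and $N\ge2^{\Omega(k)}$. Put $d=\sqrt N$ and $T=N^2$.

Choose vectors $w_p\in\F_2^d$, for $p\in P$, such that any $2d$ of them span a subspace of codimension at most $2\log N$. Such vectors exist: for uniformly random vectors and $r=2\log N+1$, the probability that some $2d$ of them lie in a subspace of codimension $r$ is at most $N^{2d}2^{dr}2^{-2dr}<1$.

Let $Y=\F_2^P\times\F_2^T\times\F_2^{d\times T}$ and $G=\F_2^{n_0}\times Y$. Define
\[ A'=\{(p,\e_p,z,w_p\otimes z):p\in P,\ z\in\F_2^T\},\qquad A=(P\times Y)\setminus A'. \]
Theorem~\ref{thm:lower} follows from Lemma~\ref{lem:test}~(i) and the next three claims.

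\begin{claim}
The set $A$ is testable, and $\|\1_A\|_A\ge\sqrt{N/3}$.
\end{claim}
\begin{proof}
A point $(p,x,z,Z)$ lies in $A'$ if and only if
\[ \operatorname{diag}(x)=x\otimes x,\qquad\sum_{q\in P}x_q=1,\qquad p=\sum_{q\in P}x_q\,q,\qquad Z=\Big(\sum_{q\in P}x_qw_q\Big)\otimes z. \]
Indeed, the first two conditions say that $x$ is a standard basis vector. So $A'$ is testable by Lemma~\ref{lem:test}~(ii), and hence so is $A$. The restriction of $\1_A$ to $\F_2^{n_0}\times\{0\}$ is $\1_P$, and restriction to a subgroup does not increase the norm.
\end{proof}

\begin{claim}
Both $A$ and $A^c$ are $k$-affine connected.
\end{claim}
\begin{proof}
Otherwise, by Remark~\ref{rem:conn}, some $k$-dimensional coset $U$ meets $A$ or $A^c$ in an affinely independent set of size $k+1$. Consider the projection $U\to\F_2^{n_0}$. Its nonempty fibres are cosets of size at least $2^{k/2}>2(k+1)$. A fibre over a point outside $P$ is disjoint from $A$. In a fibre over a point of $P$, the complement of $A$ is a coset or is empty.

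In particular, a fibre that meets $A$ has at least half of its points in $A$. This rules out $|U\cap A|=k+1$.

Suppose that $U\cap A^c$ is the independent set. No fibre fits inside it, so the projection of $U$ is a coset contained in $P$. By Lemma~\ref{lem:sidon}, this coset has at most two points. Then $U\cap A^c$ is a union of at most two cosets. An affinely independent coset has at most two points, so $k+1\le4$, a contradiction.
\end{proof}

\begin{claim}
The coset complexity of $A$ is greater than $\sqrt N/(4\log N)$.
\end{claim}
\begin{proof}
Let $C_i=V_i+c_i$, for $i\in[\ell]$, be cosets with $1\le\ell\le\sqrt N/(4\log N)$. We will find a point of $A$ and a point of $A^c$ that belong to exactly the same $C_i$. For $p\in P$, let
\[ K_{p,i}=\{z\in\F_2^T:(0,0,z,w_p\otimes z)\in V_i\}. \]
Let $P_i$ be the set of $p$ for which this subspace has index at most $2\ell$. The intersection of all $K_{p,i}$ with $p\in P_i$ has index at most $(2\ell)^{N\ell}<2^T$, so it contains some $z_0\ne0$. The subspace
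\[ \Omega_i=\{w\in\F_2^d:(0,0,0,w\otimes z_0)\in V_i\} \]
contains $w_p+w_{p'}$ for all $p,p'\in P_i$. Hence, if $|P_i|\ge2d$, it has codimension at most $2\log N+1$.

Since $2d\ell<N$, some $p\in P$ lies in none of the sets $P_i$ of size less than $2d$. Fix this $p$, and let $I=\{i:p\in P_i\}$. Since $\ell(2\log N+1)<d$, there is a nonzero $w\in\F_2^d$ that lies in $\Omega_i$ for all $i\in I$. For uniformly random $z$, put
\[ y=(p,\e_p,z,w_p\otimes z)\notin A,\qquad y'=y+(0,0,0,w\otimes z_0)\in A. \]
For $i\in I$, we have $y+y'\in V_i$, so $C_i$ contains both points or neither. For $i\notin I$, each point lies in $C_i$ with probability less than $1/(2\ell)$. So for some $z$, no $C_i$ distinguishes $y$ from $y'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}

\subsection{Part I: The construction}

Let $d\ge1$ be the target codimension. Put
\[ m=20d,\qquad R=md^2,\qquad s=Kd^6, \]
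where $K$ is a large absolute integer. Let $U=\F_2^{s\times s}$ and $G=U^m$, so that $n=20K^2d^{13}$. We identify $U$ with its dual through $\langle\lambda,u\rangle=\sum_{i,j}\lambda_{ij}u_{ij}$. Thus $\langle\lambda,a\otimes b\rangle=a^t\lambda b$.

Let $\cR\subseteq U$ be a maximal subspace in which every nonzero matrix has rank greater than $R$. By maximality, every matrix is the sum of an element of $\cR$ and a matrix of rank at most $R$. There are at most $2^{2Rs}$ matrices of the latter kind, so $Q:=\cR^\perp$ has dimension at most $2Rs$. Let $E=\F_2^s\times Q$.

\paragraph{Certificates}
Let $\Pi$ be the vector space of all tuples $\pi=(a,\xi,v,X)$, where $a\in\F_2^s$, $\xi\in\F_2^{2d\times m}$ and $v=(v_1,\dots,v_{2d})\in E^{2d}$. Here $X$ is a matrix of the same shape as $\xi\otimes(\xi,v)$, where $\xi$ and $(\xi,v)$ are read as coordinate vectors. Call $\pi$ \emph{valid} if
\[ X=\xi\otimes(\xi,v)\qquad\text{and every row of $\xi$ contains at most one $1$.} \]
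Given the first condition, the second says that certain entries of $X$ vanish. So validity is testable, by Lemma~\ref{lem:test}~(ii).

For valid $\pi$, the coordinates of the products $\xi_{tj}v_t$ are entries of $X$. Hence there are linear maps $b_j:\Pi\to\F_2^s$ and $w_j:\Pi\to Q$, for $j\in[m]$, such that
\[ \big(b_j(\pi),w_j(\pi)\big)=\sum_{t=1}^{2d}\xi_{tj}v_t\qquad\text{whenever $\pi$ is valid.} \]
For valid $\pi$, this pair is nonzero for at most $2d$ indices $j$. We write $a(\pi)$ for the first component of $\pi$.

We have $\dim E=O(d^3s)$, and so $\dim\Pi=O(d^6s)$, with constants independent of $K$. For large $K$, this gives $\dim\Pi\le s^2-2Rs\le\dim\cR$. Using linearly independent elements of $\cR$ as coordinate functionals, we obtain a surjective linear map
\[ H:U\to\Pi\qquad\text{with}\qquad(\ker H)^\perp\subseteq\cR. \]

\paragraph{The set $A$}
For every $u\in U$ such that $\pi=H(u)$ is valid, we place in $A$ the point $y\in U^m$ given by
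\begin{equation}\label{eq:A}
y_j=u+a(\pi)\otimes b_j(\pi)+w_j(\pi),\qquad j\in[m].
\end{equation}

\begin{claim}\label{cl:testA}
The set $A$ is testable.
\end{claim}
\begin{proof}
For $i\in[m]$, let $A_i$ be the set of $y$ for which $\pi=H(y_i)$ is valid and
\[ y_j+y_i+w_j(\pi)=a(\pi)\otimes b_j(\pi)\qquad\text{for all }j\in[m]. \]
Placed side by side, these $m$ equations form a single equation with right-hand side $a(\pi)\otimes(b_1(\pi),\dots,b_m(\pi))$. Since $\pi$ is linear in $y$, Lemma~\ref{lem:test}~(ii) shows that $A_i$ is testable.

Taking $u=y_i$ in~\eqref{eq:A} shows that $A_i\subseteq A$. Conversely, a point~\eqref{eq:A} has $y_i=u$, and hence lies in $A_i$, for at least $m-2d=0.9m$ indices $i$. Choose $i$ at random, and test membership in $A_i$ with error at most $0.1$. Points of $A$ are accepted with probability at least $0.81$, and all other points with probability at most $0.1$.
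\end{proof}

\subsection{Part II: Meeting every large coset}

Fix a space $\Lambda$ of linear functionals on $G$ with $\dim\Lambda\le d$. Write its elements as $\lambda=(\lambda_1,\dots,\lambda_m)\in U^m$, and put $\overline\lambda=\sum_j\lambda_j$. We first choose the positions of the exceptional blocks.

\begin{claim}\label{cl:S}
There is a set $S\subseteq[m]$ of size $2d$ such that for every nonzero $\lambda\in\Lambda$:
\begin{enumerate}
\item $\lambda_j\ne0$ for some $j\in S$;
\item if $\rk\lambda_j\le d$ for all $j\in S$, then $\rk\overline\lambda\le R$.
\end{enumerate}
\end{claim}
\begin{proof}
Both properties are preserved when $S$ is enlarged, so it suffices to secure each of them with at most $d$ indices. For (i), this follows from $\dim\Lambda\le d$.

For (ii), let $\Lambda_S$ be the span of those $\lambda\in\Lambda$ that have $\rk\lambda_j\le d$ for all $j\in S$. Each element of $\Lambda_S$ is a sum of at most $d$ of these, so it has rank at most $d^2$ in each block $j\in S$. Start with $S=\emptyset$. If some $\lambda\in\Lambda_S$ has $\rk\lambda_j>d^2$ for some $j\in[m]$, add $j$ to $S$. This removes $\lambda$ from $\Lambda_S$, so $\dim\Lambda_S$ drops. After at most $d$ steps, every $\lambda\in\Lambda_S$ has $\rk\overline\lambda\le md^2=R$.
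\end{proof}

\begin{claim}\label{cl:hit}
The set $A$ meets every coset of $\Lambda^\perp$.
\end{claim}
\begin{proof}
Write $S=\{j_1,\dots,j_{2d}\}$, and let $\xi$ be the matrix whose row $t$ is $\e_{j_t}$. For all $a$ and $v$, the certificate
\[ \pi(a,v)=\big(a,\xi,v,\xi\otimes(\xi,v)\big) \]
is valid. It has $(b_{j_t},w_{j_t})=v_t$, and $(b_j,w_j)=0$ for $j\notin S$. We therefore index the components of $v$ as $(b_j,w_j)_{j\in S}$. Note that $\pi(a,v)=\pi(a,0)+\Phi(v)$, where the linear map $\Phi$ does not depend on $a$.

For fixed $a$, let $C_a\subseteq A$ be the set of points~\eqref{eq:A} that arise from pairs $(u,v)$ with $H(u)=\pi(a,v)$. These pairs form a nonempty affine space, and $y$ is linear in $(u,v)$. So $C_a$ is a coset. A functional $\lambda$ is constant on $C_a$ if and only if
\begin{equation}\label{eq:const}
\langle\overline\lambda,u\rangle+\sum_{j\in S}\big(a^t\lambda_jb_j+\langle\lambda_j,w_j\rangle\big)=0\qquad\text{whenever }H(u)=\Phi(v).
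\end{equation}
Fix a nonzero $\lambda\in\Lambda$. We show that~\eqref{eq:const} holds for at most a $2^{-d-1}$ fraction of the vectors $a$.

\begin{itemize}
\item \textbf{Case I:} $\rk\lambda_j>d$ for some $j\in S$. For each $b\in\F_2^s$, take the $v$ with $b_j=b$ and all other components zero, and choose $u_b$ with $H(u_b)=\Phi(v)$. These choices do not depend on $a$. Then~\eqref{eq:const} forces $a^t\lambda_jb=\langle\overline\lambda,u_b\rangle$ for all $b$. This prescribes the vector $a^t\lambda_j$, which has probability at most $2^{-\rk\lambda_j}\le2^{-d-1}$.

\item \textbf{Case II:} $\rk\lambda_j\le d$ for all $j\in S$, and $\overline\lambda\ne0$. By Claim~\ref{cl:S}~(ii), we have $\overline\lambda\notin\cR$. So some $u\in\ker H$ has $\langle\overline\lambda,u\rangle=1$. Together with $v=0$, it violates~\eqref{eq:const} for every $a$.

\item \textbf{Case III:} $\rk\lambda_j\le d$ for all $j\in S$, and $\overline\lambda=0$. By Claim~\ref{cl:S}~(i), some $j\in S$ has $\lambda_j\ne0$. Since $d\le R$, we have $\lambda_j\notin\cR=Q^\perp$. Choose $w_j\in Q$ with $\langle\lambda_j,w_j\rangle=1$, set the other components of $v$ to zero, and take any $u$ with $H(u)=\Phi(v)$. This violates~\eqref{eq:const} for every $a$.
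\end{itemize}

Since $|\Lambda|\le2^d$, there is an $a$ such that no nonzero $\lambda\in\Lambda$ is constant on $C_a$. The image of $C_a$ in $G/\Lambda^\perp$ is then a coset that lies in no affine hyperplane, so it is all of $G/\Lambda^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The bound on the approximate norm follows from Claim~\ref{cl:testA} and Lemma~\ref{lem:test}~(i). By Claim~\ref{cl:hit}, every coset of codimension at most $d$ meets $A$. Such a coset has at least $2^{ms^2-d}$ points, whereas $|A|\le|U|=2^{s^2}$, so it also meets $A^c$. Finally, $d=(n/(20K^2))^{1/13}$.
\end{proof}

\section{Concluding remarks and open problems}

The following questions are not settled by our results.

\begin{itemize}
\item What is the right dependence on $M$ in Theorem~\ref{thm:main}? For fixed $\epsilon$ and large $k$, we obtain $\log L=O(M^3k)$. We have no matching lower bound for the factor $M^3$.

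\item Does Theorem~\ref{thm:main} extend to non-Abelian groups? The proof of Lemma~\ref{lem:main} resamples a summand in the middle of a long sum. Without commutativity, this would require control of two-sided translates of $A$.

\item Can the codimension in Theorem~\ref{thm:counter} be made linear in $n$? We have not tried to optimize the exponent $1/13$.

\item Does constant randomized communication cost guarantee a monochromatic rectangle of constant density, as also conjectured in~\cite{HHH}? For the matrix $(x,y)\mapsto\1_A(x+y)$, Theorem~\ref{thm:counter} excludes only the rectangles whose sides are cosets. This matrix is a natural candidate for a counterexample.
\end{itemize}

\end{document}
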